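\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\title{A short proof of the growth exponent for external DLA\\ on a spanning-tree-weighted random planar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Pfeffer proved that the external diffusion-limited aggregation (DLA) cluster with $m$ edges on the infinite spanning-tree-weighted random planar map a.s.\ has graph-distance diameter $m^{2/d+o_m(1)}$, where $d$ is the volume growth exponent of the map. We give a short proof of this theorem and of its analogue for loop-erased random walk.

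We contract the cluster to a point and apply the Feder--Mihail inequality for uniform spanning trees, once to sets of vertices and once to sets of faces. This shows, with no reference to distances, that the cluster extends for a time of order $m^2$ along the contour of an independent spanning tree. The theorem then follows from the estimates for balls about the root which were used to show that $d$ exists. The analysis of distances in maps with boundary, which makes up most of the original proof, is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\textbf{External diffusion-limited aggregation} (DLA) grows a random tree in a graph one edge at a time. Each new edge is attached where a random walk arriving from far away first meets the tree. We give a new proof of a theorem of Gwynne and Pfeffer~\cite{GP}, which finds the rate of this growth on a certain random planar map.

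\begin{defn}[External DLA]
Let $G$ be an infinite, connected, locally finite, recurrent graph and let $A$ be a finite connected subgraph. \emph{Harmonic measure on $A$ from a vertex $y\notin A$} is the law of the edge along which simple random walk from $y$ first enters $A$. \emph{Harmonic measure from $\infty$} is its limit as $y\to\infty$, if the limit exists. \emph{External DLA from $v_0$ targeted at $\infty$} is the sequence of trees $\{v_0\}=X_0\subset X_1\subset\cdots$ in which $X_{m+1}$ is formed from $X_m$ by adding an edge sampled from harmonic measure on $X_m$ from $\infty$, together with its new endpoint.
\end{defn}

The model is due to Witten and Sander~\cite{WS}. On $\Z^2$, Kesten~\cite{Kesten} proved that the diameter of $X_m$ is $O(m^{2/3})$. Miller and Sheffield~\cite{QLE} observed that DLA has additional structure when the graph is itself random and is weighted by its number of spanning trees.

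\begin{defn}[The UITM]
Sample a planar map with $n$ edges and an oriented root edge with probability proportional to its number of spanning trees. The local limit $(M,e_0)$ as $n\to\infty$ exists~\cite{Sheffield,Chen}. Following~\cite{GP}, we call it the \emph{UITM} (uniform infinite spanning-tree-weighted map). Its \emph{root vertex} $v_0$ is the terminal endpoint of $e_0$.
\end{defn}

\begin{defn}[Volume exponent]
Let $B_r$ be the set of vertices of $M$ within graph distance $r$ of $v_0$. By~\cite[Theorem 1.6]{DG}, which builds on~\cite{DZZ,GHS20}, there is a constant $d>2$ such that a.s.
\begin{equation}\label{eqn-d}
\lim_{r\to\infty}\frac{\log\#B_r}{\log r}=d .
\end{equation}
\end{defn}

The UITM is a.s.\ recurrent, and harmonic measure from $\infty$ exists on it (Section~\ref{sec-comb}). Our goal is the following result, which is~\cite[Theorem 1.4]{GP}.

\begin{thm}[Growth exponent of DLA]\label{thm-main}
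External DLA on the UITM, started from $v_0$ and targeted at $\infty$, a.s.\ satisfies
\[
\lim_{m\to\infty}\frac{\log\diam(X_m;M)}{\log m}=\frac2d .
\]
\end{thm}

We know of no proof of Theorem~\ref{thm-main} other than that of~\cite{GP}. Among recent related works, Mithal~\cite{Mithal} bounds the diameter of DLA in its own tree metric on other random maps, B\"aumler and Hutchcroft~\cite{BH} give a general argument for the existence of distance exponents in self-similar quotients of the line, and the preprint~\cite{OAI} treats the metric scaling limit of finite tree-weighted maps. We use none of these works, and no result of~\cite{GP}.

Our argument has two tools, which we describe in the next two subsections.
\begin{enumerate}
\item DLA and loop-erased random walk give the same map after \emph{contraction}.
\item Contraction has a \emph{monotone} effect on the uniform spanning tree.
\end{enumerate}

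\subsection{Tool 1: Contracting the cluster}

Given $M$, let $T$ be a uniform spanning tree of $M$, conditionally independent of the DLA process. The tree $T$ contains a unique infinite simple path from $v_0$, which is loop-erased random walk (LERW) from $v_0$ to $\infty$. Let $\Gamma_m$ be the subtree formed by the first $m$ edges of this path.

Proposition~\ref{prop-contract} says that contracting $X_m$ to a point and contracting $\Gamma_m$ to a point produce maps with the same law. The idea behind this identity is not new. It is the description of DLA as a reshuffled LERW in~\cite[Section 2.3]{QLE}, and it is proved in~\cite[Lemmas 2.3 and 2.4]{GP} for the maps obtained by cutting $M$ open along the two trees. With contraction in place of cutting, we can prove it directly in infinite volume.

The identity does not record how the cluster sits inside $M$. Gwynne and Pfeffer deal with this by bounding distances in the cut map, using paths which never cross the cut. For that they must show that the \emph{internal} diameters of pieces of $M$ have exponent $1/d$~\cite[Theorem 3.1]{GP}. This occupies Sections 4--7 of their paper and involves quantum wedges, imaginary geometry, Pitman's transform and a multiscale argument at a boundary point. Our second tool makes this step unnecessary.

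\subsection{Tool 2: Negative association of the spanning tree}

Contracting $X_m$ amounts to conditioning $T$ to contain $X_m$. By an inequality of Feder and Mihail~\cite{FM}, this conditioning makes the rest of $T$ stochastically smaller. So it becomes more likely that $X_m$ lies in a small set of vertices which only one edge of $T$ leaves. It becomes less likely that $X_m$ is surrounded by a cycle which encloses a small region and has all but one of its edges in $T$. Combined with Tool 1, the first observation bounds the extent of $X_m$ from below and the second bounds it from above. Such domination arguments are standard for spanning trees~\cite{BLPS,Schramm}; the new point is their application to DLA.

To state the outcome, let $(x_i)_{i\in\Z}$, with $x_0=v_0$, be the vertices met on walking around $T$ (see Section~\ref{sec-mullin}). For $n\geq0$ and a finite subgraph $A$ of $M$, put
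\begin{equation}\label{eqn-rad}
V_n:=\{x_i:|i|\le n\},\qquad \rad(A):=\min\{n\in\N_0:\text{all vertices of $A$ lie in $V_n$}\}.
\end{equation}
We call $\rad(A)$ the \emph{contour radius} of $A$.

\begin{thm}[Contour radius of DLA]\label{thm-rad}
There is a constant $C$ such that for all $m\in\N$ and $\lambda\ge1$,
\[
\P\left[\lambda^{-1}m^2\le\rad(X_m)\le\lambda m^2\right]\ge1-C\lambda^{-1/6}.
\]
The same bound holds with $\Gamma_m$ in place of $X_m$.
\end{thm}

The proof of Theorem~\ref{thm-rad} is entirely discrete. To deduce Theorem~\ref{thm-main}, we need only know that $V_n$ is roughly the ball of radius $n^{1/d}$ about the root. This concerns the ambient metric of $M$ at one point, and it follows quickly from the published estimates behind~\eqref{eqn-d}. The same reasoning gives~\cite[Theorem 1.8]{GP}.

\begin{thm}[Growth exponent of LERW]\label{thm-lerw}
Almost surely, $\log\diam(\Gamma_m;M)/\log m\to2/d$ as $m\to\infty$.
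\end{thm}

Since we bypass internal distances, we do not recover the results of~\cite{GP} about them, namely their Theorems 1.9 and 3.1.

\subsection{Outline}

Section~\ref{sec-comb} recalls the facts we need about spanning trees and the Mullin bijection, and proves the contraction identity. Section~\ref{sec-main} proves Theorem~\ref{thm-rad}. It then deduces Theorems~\ref{thm-main} and~\ref{thm-lerw} from the comparison of $V_n$ with balls (Proposition~\ref{prop-balls}). Section~\ref{sec-balls} derives that comparison from~\cite{DG,GHS20}. Section~\ref{sec-open} lists two questions.

\subsection{Notation and terminology}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. An interval of contour times means the set of integers in that interval. The letter $C$ denotes a universal constant which may change from line to line. Events $E_n$ hold with \emph{polynomially high probability} if $\P[E_n^c]=O(n^{-\alpha})$ for some $\alpha>0$, and similarly for a parameter $\ep\to0$.

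\medskip\noindent
Graphs may have loops and multiple edges. We write $\dist(\cdot,\cdot;G)$ and $\diam(\cdot;G)$ for distance and diameter in the graph metric of $G$. If $A$ is a finite subtree of $G$, then $G/A$ is the graph obtained by contracting the edges of $A$, with the resulting vertex $o$ marked. All other edges are kept. If $G$ is a planar map, then so is $G/A$, and the two maps have the same faces. In a one-ended tree, the \emph{ray} from a vertex is the unique infinite simple path starting there.

\medskip\noindent
A \emph{corner} of a planar map is a sector between two consecutive half-edges at a vertex. It belongs to one vertex and one face. The degree of a vertex or face is its number of corners.

\section{Combinatorial properties of the UITM}
\label{sec-comb}

\subsection{Spanning trees of recurrent graphs}

Let $G$ be infinite, connected, locally finite and recurrent. The uniform spanning trees of an exhaustion of $G$ by finite connected subgraphs converge in law to a spanning tree $T$ of $G$, the \emph{uniform spanning tree} (UST). It can be sampled by Wilson's algorithm~\cite{Wilson}, so the path in $T$ between two vertices is a loop-erased random walk~\cite[Proposition 5.6]{BLPS}.

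Let $A$ be a finite subtree of $G$. Then $G/A$ is recurrent, and $\P[A\subset T]>0$ by Wilson's algorithm. Moreover,
\begin{equation}\label{eqn-markov}
\text{given $A\subset T$, the tree $T/A$ is a UST of $G/A$.}
\end{equation}
This is immediate for finite graphs and passes to the limit.

\begin{lem}[Feder--Mihail]\label{lem-fm}
Let $\mathcal E$ be an increasing event which depends on finitely many edges of $G$, none of them in $A$, or a monotone limit of such events. Then
\[
\P[T\in\mathcal E\mid A\subset T]\le\P[T\in\mathcal E].
\]
\end{lem}
\begin{proof}
For a finite graph and a single edge $A$, this is the theorem of Feder and Mihail~\cite{FM}; see also~\cite[Section 4.2]{LP}. For a general $A$, contract its edges one at a time. Then take the limit along an exhaustion of $G$, and finally the monotone limit of events.
\end{proof}

The next lemma is a form of~\cite[Theorem 14.2]{BLPS}.

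\begin{lem}\label{lem-harmonic}
Suppose that $T$ is a.s.\ one-ended. Then the UST $T'$ of $G/A$ is a.s.\ one-ended. Harmonic measure on $A$ from $\infty$ exists, and it is the law of the first edge of the ray from $o$ in $T'$.
\end{lem}
\begin{proof}
The first claim follows from~\eqref{eqn-markov}. A walk from $y$ stopped on hitting $A$ has the same last edge as its loop erasure. So harmonic measure from $y$ is the law of the first edge of the path from $o$ to $y$ in $T'$. As $T'$ is one-ended, this is the first edge of the ray from $o$ for all but finitely many $y$.
\end{proof}

\subsection{The Mullin encoding}
\label{sec-mullin}

The UITM is a.s.\ recurrent~\cite{GN,Chen}, so it has a UST $T$. Let $c_0$ be the corner at $v_0$ immediately to the left of $e_0$. Walking around $T$ in both directions from $c_0$ gives a sequence of corners $(c_i)_{i\in\Z}$, called the \emph{contour}. Let $x_i$ be the vertex of $c_i$. \emph{Step $i$} of the contour, from $c_{i-1}$ to $c_i$, is of one of two kinds. Either it runs along an edge of $T$ and stays in the same face, or it crosses an edge of $M\setminus T$ and stays at the same vertex.

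We use the infinite-volume form~\cite{Sheffield,Chen} of Mullin's bijection~\cite{Mullin,Bernardi}.\footnote{These references construct $(M,T)$ as the local limit of uniform tree-decorated maps. The limiting tree is a UST of $M$. Indeed, given a finite map, the restriction of its tree to a ball lies stochastically between those of the wired and free spanning trees of any larger ball, and these have the same limit on a recurrent graph~\cite{BLPS}.}

\begin{thm}[Mullin encoding]\label{thm-mullin}
Almost surely, $T$ is one-ended, all degrees are finite, the contour visits each corner exactly once, and each edge is used by exactly two steps. Set $w_i=\mathtt a$ (resp.\ $\bar{\mathtt a}$) if step $i$ is the first (resp.\ second) step along an edge of $T$. Set $w_i=\mathtt b$ (resp.\ $\bar{\mathtt b}$) if it is the first (resp.\ second) step across an edge of $M\setminus T$. Then the letters $(w_i)_{i\in\Z}$ are independent and uniform.

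The word $w$ determines $(M,T,c_0)$, and shifting it only moves the root corner. The edges of $T$ are the pairs $\mathtt a,\bar{\mathtt a}$ which match as parentheses, and the other edges are the matching pairs $\mathtt b,\bar{\mathtt b}$.
\end{thm}

From now on we identify the corner $c_i$ with the integer $i$. Let $(L_i,R_i)_{i\in\Z}$ be the simple random walk on $\Z^2$ with $L_0=R_0=0$ whose increments are $(1,0),(-1,0),(0,1),(0,-1)$ for the letters $\mathtt a,\bar{\mathtt a},\mathtt b,\bar{\mathtt b}$, respectively. The matching rule shows that for $i\le j$,
\begin{equation}\label{eqn-same}
\text{corners $i$ and $j$ have the same vertex}\iff L_i=L_j=\min_{[i,j]}L .
\end{equation}
The same holds for faces, with $R$ in place of $L$. The far endpoint of $\Gamma_m$ is visited at the first positive time at which $L=-m$.

\subsection{DLA and LERW after contraction}

\begin{prop}\label{prop-contract}
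Let $m\in\N_0$. Given $(M,X_m)$, let $T'$ be a UST of $M/X_m$. Then $(M/X_m,T',o)$ and $(M/\Gamma_m,T/\Gamma_m,o)$ have the same law, as tree-decorated planar maps with a marked vertex.
\end{prop}

\begin{proof}
\emph{Step 1: given $(M/\Gamma_m,o)$, the tree $T/\Gamma_m$ is a UST.}
Call a finite word a \emph{block} if it is $\mathtt b$, or $\bar{\mathtt b}$, or begins with an $\mathtt a$ and ends with the matching $\bar{\mathtt a}$. Read from left to right, $w_1w_2\cdots$ splits uniquely into blocks and single letters $\bar{\mathtt a}$, which we call \emph{free}. These pieces are i.i.d., and a piece equals a given block $u$ with probability $4^{-|u|}$. Read from right to left, $\cdots w_{-1}w_0$ splits in the same way into blocks and free letters $\mathtt a$, with the same probabilities. The $k$th free letters on the two sides form the $k$th edge of the ray from $v_0$.

Contracting an edge of $T$ erases its two letters. So $(M/\Gamma_m,T/\Gamma_m)$ is encoded by the word
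\[
w^-\;\mathtt a\;u_1\cdots u_J\;\bar{\mathtt a}\;w^+ .
\]
Here the displayed $\mathtt a$ and $\bar{\mathtt a}$ are the $(m+1)$st free letters on the two sides, $u_1,\dots,u_J$ are the blocks between them, and $w^\pm$ are the remaining parts of $w$. The vertex $o$ is the one entered by the displayed $\mathtt a$. Each block accounts for one half-edge at $o$, so $\deg(o)=J+1$.

Given $J$, the blocks $u_1,\dots,u_J$ are i.i.d.\ with law proportional to $4^{-|u|}$, and $w^\pm$ are independent of them and have i.i.d.\ uniform letters. This description does not involve $m$. Therefore, for every $k\in\N$, the law of $(M/\Gamma_m,T/\Gamma_m,o)$ given $\deg(o)=k$ is the law of $(M,T,v_0)$ given $\deg(v_0)=k$. The last conditioning involves only the map, so under it the tree is still a UST of the map. This proves Step 1.

\medskip\noindent
\emph{Step 2: $(M/X_m,o)$ and $(M/\Gamma_m,o)$ have the same law.}
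Both equal $(M,v_0)$ when $m=0$. Consider the following random operation on a map with a marked vertex $o$: sample a UST, and contract the first edge of its ray from $o$. By Lemma~\ref{lem-harmonic}, this operation takes the law of $(M/X_m,o)$ to that of $(M/X_{m+1},o)$. By Step 1, it takes the law of $(M/\Gamma_m,o)$ to that of $(M/\Gamma_{m+1},o)$. Step 2 follows by induction, and the two steps together prove the proposition.
\end{proof}

\section{Proof of the main results from a comparison of balls and contour intervals}
\label{sec-main}

The only fact about distances that we need is the following, where $V_n$ is as in~\eqref{eqn-rad}.

\begin{prop}\label{prop-balls}
For each $\zeta\in(0,1/d)$, with polynomially high probability as $n\to\infty$,
\[
B_{n^{1/d-\zeta}}\subset V_n\subset B_{n^{1/d+\zeta}} .
\]
\end{prop}

We prove it in Section~\ref{sec-balls}. It is not used in the proof of Theorem~\ref{thm-rad}.

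\subsection{Pockets}

\begin{defn}\label{def-pocket}
Let $\omega$ be a set of edges of an infinite planar map.
\begin{itemize}
\item A \emph{primal pocket} for $\omega$ is the set of all corners of a finite set $U$ of vertices, such that at most one edge of $\omega$ has exactly one endpoint in $U$.
\item A \emph{dual pocket} for $\omega$ is the set of all corners of a finite set $S$ of faces, such that at most one edge not in $\omega$ has a face of $S$ on exactly one side.
\end{itemize}
For a finite subtree $A$, let $p(A,\omega)$ (resp.\ $p^*(A,\omega)$) be the least cardinality of a primal (resp.\ dual) pocket for $\omega$ which contains every corner of every vertex of $A$, with $\min\emptyset=\infty$.
\end{defn}

The following comparison is the heart of the proof. Note that its two inequalities go in opposite directions.

\begin{prop}\label{prop-domination}
For all $m\in\N$ and $t>0$,
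\begin{align*}
\P[p(X_m,T)\le t]&\le\P[p(\Gamma_m,T)\le t],\\
\P[p^*(X_m,T)\le t]&\ge\P[p^*(\Gamma_m,T)\le t].
\end{align*}
\end{prop}

\begin{proof}
Let $A$ be a subtree of $M$ with $m$ edges. Suppose that a pocket contains all corners of the vertices of $A$. Then each edge of $A$ has both endpoints in $U$ in the primal case, and both sides in $S$ in the dual case. This has two consequences.

First, contraction of $A$ gives a bijection from such pockets to the pockets of $M/A$ which contain all corners of $o$. It lowers the sum of the degrees over $U$ or $S$ by $2m$. So for $\omega\supset A$,
\begin{equation}\label{eqn-contract-pocket}
p(A,\omega)=p(o,\omega/A)+2m,\qquad p^*(A,\omega)=p^*(o,\omega/A)+2m ,
\end{equation}
where the right sides are computed in $M/A$.

Second, the events $\{p(A,\omega)>t\}$ and $\{p^*(A,\omega)\le t\}$ do not depend on the edges of $A$. Both are increasing in $\omega$. The first is a countable intersection, over $U$, of increasing events depending on finitely many edges. The second is a countable union of such events, over $S$. So Lemma~\ref{lem-fm} applies to both.

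Now condition on $(M,X_m)$, under which $T$ is a UST of $M$, and take $A=X_m$. Apply Lemma~\ref{lem-fm}, \eqref{eqn-markov} and~\eqref{eqn-contract-pocket}, then average over $(M,X_m)$. With $T'$ a UST of $M/X_m$, this gives
\begin{align*}
\P[p(X_m,T)>t]&\ge\P[p(o,T')+2m>t],\\
\P[p^*(X_m,T)\le t]&\ge\P[p^*(o,T')+2m\le t].
\end{align*}
By Proposition~\ref{prop-contract}, we may replace $(M/X_m,T')$ by $(M/\Gamma_m,T/\Gamma_m)$ on the right. Applying~\eqref{eqn-contract-pocket} with $A=\Gamma_m$ finishes the proof.
\end{proof}

We next read off the pockets for $T$ from the walk $(L,R)$. For $k\in\N$, let $I_k$ (resp.\ $I_k^*$) be the largest interval containing $0$ on which $L\ge-k$ (resp.\ $R\ge-k$). For real numbers $1\le n\le N$, let $E(n,N)$ be the event that for some $k$,
\[
[-n,n]\subset I_k\subset[-N,N]\qquad\text{and}\qquad[-n,n]\subset I_k^*\subset[-N,N].
\]

\begin{lem}\label{lem-pockets}
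Every pocket for $T$, primal or dual, is an interval of $\Z$. Each $I_k$ is a primal pocket and each $I_k^*$ is a dual pocket. Furthermore,
\begin{equation}\label{eqn-walk}
\P\big[I_k\not\subset[-N,N]\big]\le Ck/\sqrt N\qquad\text{and}\qquad\P[E(n,N)^c]\le C(n/N)^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
The contour changes vertex only along edges of $T$, and it uses each edge twice. So at most two steps enter or leave a primal pocket. As the pocket is finite, it is an interval. Conversely, \eqref{eqn-same} shows that $I_k$ is the set of all corners of a finite set of vertices. Only two steps enter or leave $I_k$, so only one edge of $T$ leaves this set. The dual statements are proved in the same way, with faces and edges of $M\setminus T$.

The first bound in~\eqref{eqn-walk} follows from the reflection principle. Kolmogorov's maximal inequality gives $\P[[-n,n]\not\subset I_k]\le n/k^2$. Both bounds also hold for $I_k^*$. Taking $k=\lceil n^{1/3}N^{1/6}\rceil$ gives the second bound in~\eqref{eqn-walk}.
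\end{proof}

\subsection{The contour radius}

\begin{proof}[Proof of Theorem~\ref{thm-rad}]
Let $Y$ be either $X_m$ or $\Gamma_m$. The inequalities of Proposition~\ref{prop-domination} hold with $Y$ in place of $X_m$ in both cases. By increasing $C$, we may assume that $\lambda\ge4$.

\medskip\noindent
\emph{Upper bound.} Let $n=\lambda^{1/2}m^2/2$ and $N=\lambda m^2/2$. All corners of the vertices of $\Gamma_m$ lie in $I_m$. So if $I_m\subset[-n,n]$ and $E(n,N)$ occurs, then they lie in a dual pocket contained in $[-N,N]$. By Proposition~\ref{prop-domination} and~\eqref{eqn-walk},
\[
\P[p^*(Y,T)>2N+1]\le\P[p^*(\Gamma_m,T)>2N+1]\le C\frac{m}{\sqrt n}+C\Big(\frac nN\Big)^{1/3}\le C\lambda^{-1/6}.
\]
A dual pocket which contains the corners of the vertices of $Y$ is an interval containing $0$. Hence $p^*(Y,T)\le2N+1$ implies $\rad(Y)\le2N=\lambda m^2$.

\medskip\noindent
\emph{Lower bound.} Let $n=m^2/\lambda$ and $N=m^2/\lambda^{1/2}$. Since $\rad(Y)\ge1$, we may assume that $n\ge1$. If $\rad(Y)\le n$ and $E(n,N)$ occurs, then a primal pocket contained in $[-N,N]$ contains one corner, and hence all corners, of each vertex of $Y$. So $p(Y,T)\le2N+1$, and Proposition~\ref{prop-domination} gives
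\[
\P[\rad(Y)\le n]\le\P[E(n,N)^c]+\P[p(\Gamma_m,T)\le2N+1].
\]
A primal pocket which contains the corners of the vertices of $\Gamma_m$ is an interval containing both $0$ and the first positive time at which $L=-m$. So the last probability is at most $\P[\min_{[0,2N]}L\le-m]$, which is at most $N/m^2=\lambda^{-1/2}$ by Kolmogorov's inequality. Together with~\eqref{eqn-walk}, this gives $\P[\rad(Y)\le n]\le C\lambda^{-1/6}$.
\end{proof}

\subsection{The growth exponents}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-lerw} assuming Proposition~\ref{prop-balls}]
Let $(Y_m)$ be either $(X_m)$ or $(\Gamma_m)$. Apply Theorem~\ref{thm-rad} with $\lambda=m^\zeta$ and the Borel--Cantelli lemma along powers of $2$. Since $\rad(Y_m)$ is non-decreasing in $m$ and $\zeta>0$ is arbitrary, a.s.
\[
n_m:=\rad(Y_m)=m^{2+o_m(1)} .
\]
In the same way, Proposition~\ref{prop-balls} shows that a.s., for each $\zeta\in(0,1/d)$, its inclusions hold for all large $n$. The vertex set of $Y_m$ contains $v_0$, is contained in $V_{n_m}$, and is not contained in $V_{n_m-1}$. So for all large $m$,
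\[
(n_m-1)^{1/d-\zeta}\le\diam(Y_m;M)\le2n_m^{1/d+\zeta}.
\]
Letting $m\to\infty$ and then $\zeta\to0$ proves both theorems.
\end{proof}

\section{The mated-CRT map and the proof of Proposition~\ref{prop-balls}}
\label{sec-balls}

Proposition~\ref{prop-balls} is implicit in the proof of~\eqref{eqn-d} in~\cite{DG}, and we claim no novelty for it. Similar transfers from the mated-CRT map appear in~\cite{GH}. We include the deduction so that the cited inputs are explicit.

\subsection{Known estimates}

Let $(\widehat L,\widehat R)$ be a two-sided standard planar Brownian motion. The \emph{mated-CRT map} $\G$ with parameter $\sqrt2$ has vertex set $\Z$. Two vertices $i<j$ are adjacent if
\[
\Big(\inf_{[i-1,i]}\widehat L\Big)\vee\Big(\inf_{[j-1,j]}\widehat L\Big)\le\inf_{[i,j-1]}\widehat L ,
\]
or if the same holds for $\widehat R$. Let $\G_N$ be the subgraph induced by $[-N,N]$.

Consider a $\sqrt2$-quantum cone in the circle average embedding. Let $\eta:\mathbb R\to\mathbb C$ be an independent whole-plane SLE$_8$ from $\infty$ to $\infty$, parametrized by quantum area with $\eta(0)=0$. For $\ep>0$, call $\eta([\ep(i-1),\ep i])$ \emph{cell $i$}. By~\cite[Theorem 1.9]{DMS}, the adjacency graph $\G^\ep$ of the cells, viewed as a graph on $\Z$, has the law of $\G$. The only other property of these continuum objects that we use is the following. Let $D\subset\mathbb C$ be the open Euclidean disk of radius $1/2$ about $0$.

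\begin{prop}[{\cite[Proposition 4.6]{DG}}]\label{prop-dg}
For each $\delta\in(0,1/d)$, the following hold with polynomially high probability as $\ep\to0$.
\begin{enumerate}
\item[(a)] Every cell within $\G^\ep$-distance $\ep^{-1/d+\delta}$ of cell $0$ is contained in $D$.
\item[(b)] Every cell which meets $D$ is within $\G^\ep$-distance $\ep^{-1/d-\delta}$ of cell $0$.
\end{enumerate}
\end{prop}

In~\cite{DG} this is phrased as a lower bound $\ep^{-1/(d+\zeta)}$ for the cell distance from $0$ to $\partial D$, and an upper bound $\ep^{-1/(d-\zeta)}$ for the cell distance between any two points of $D$, for arbitrary $\zeta\in(0,1)$. We also need a crude bound on the extent of a ball, and the strong coupling of $\G$ with $M$.

\begin{lem}[{\cite[Corollary 3.2]{GHS19}; see also \cite[Lemma 1.11]{GHS20}}]\label{lem-crude}
There is a constant $K\ge1$ such that, with polynomially high probability as $r\to\infty$, every vertex $i$ with $\dist(0,i;\G)\le r$ satisfies $|i|\le r^K$.
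\end{lem}

Say that step $i$ of the contour is \emph{inside} an interval if the interval contains $i-1$ and $i$. In~\cite[Section 3.1]{GHS20}, the part of $M$ traced by the contour during $[-N,N]$ is a subgraph $M_N\subset M$. It contains every edge of $T$ with a step inside $(-N,N)$, and every other edge with both steps inside $(-N,N)$. It comes with a function $\psi$ from $[-N,N]$ to its vertices, such that $\psi(0)=v_0$ and $\psi(i)\in\{x_{i-1},x_i\}$.

\begin{thm}[{\cite[Theorem 1.5]{GHS20}}]\label{thm-coupling}
For each $N\ge2$ there is a coupling of $(M,T)$ and $\G$ such that, with probability $1-O(N^{-1})$, for all $i,j\in[-N,N]$,
\[
\Lambda^{-1}\dist(i,j;\G_N)-2\le\dist(\psi(i),\psi(j);M_N)\le\Lambda\dist(i,j;\G_N)+2,
\]
where $\Lambda=C(\log N)^4$.
\end{thm}

\subsection{From Euclidean disks to contour intervals}

\begin{lem}\label{lem-crt}
For each $\zeta>0$, with polynomially high probability as $n\to\infty$,
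\[
\max_{|i|\le n}\dist(0,i;\G)\le n^{1/d+\zeta}\qquad\text{and}\qquad\min_{|i|>n}\dist(0,i;\G)\ge n^{1/d-\zeta}.
\]
\end{lem}

\begin{proof}
Fix a small $\delta\in(0,1/d)$. We first claim that with polynomially high probability as $s\to\infty$,
\begin{equation}\label{eqn-times}
[-1/s,1/s]\subset\eta^{-1}(D)\subset[-s,s]
\end{equation}
as subsets of $\mathbb R$. The first inclusion is Proposition~\ref{prop-dg}(a), applied to cells $0$ and $1$ with $\ep=1/s$. For the second, take $\ep=s^{-1/K}$. Since $1/d+\delta<1$, part (b) puts every cell which meets $D$ within distance $s^{1/K}$ of cell $0$. By Lemma~\ref{lem-crude}, such a cell has index in $[-s,s]$, so it is traced during $[-\ep(s+1),\ep s]\subset[-s,s]$.

Now apply~\eqref{eqn-times} with $s=n^\delta$. For $\ep=n^{-1-\delta}$, every cell $i$ with $|i|\le n$ meets $D$. By (b), its distance from cell $0$ is at most $n^{(1+\delta)(1/d+\delta)}$. For $\ep=n^{-1+\delta}$, no cell $i$ with $|i|>n$ is contained in $D$. By (a), its distance from cell $0$ is more than $n^{(1-\delta)(1/d-\delta)}$. Both graphs $\G^\ep$ have the law of $\G$, so the lemma follows on taking $\delta$ small.
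\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-balls}]
Let $\delta=\zeta/2<1/(2d)$ and $N=2n^3$, and use the coupling of Theorem~\ref{thm-coupling}. With polynomially high probability, all of the following hold: the conclusion of that theorem; the conclusion of Lemma~\ref{lem-crt} with $\delta$ in place of $\zeta$, at both $n$ and $N$; and, by~\eqref{eqn-walk}, the events $E(n,n^2)$ and $E(n^2+1,n^3)$. We work on this event and take $n$ large.

Let $|i|\le n$. A $\G$-geodesic from $0$ to $i$ has length at most $n^{1/d+\delta}<N^{1/d-\delta}$, so it stays in $\G_N$. Therefore
\[
\dist(v_0,x_i;M)\le\dist(v_0,\psi(i);M_N)+1\le\Lambda n^{1/d+\delta}+3\le n^{1/d+\zeta}.
\]
This proves the second inclusion.

For the first, let $y$ be a vertex outside $V_n$ which is closest to $v_0$, and take an $M$-geodesic from $v_0$ to $y$. Each of its edges has an endpoint in $V_n$. On $E(n,n^2)$, all corners of the vertices of $V_n$ lie in $[-n^2,n^2]$, so each of these edges has a step inside $[-n^2-1,n^2+1]$. A letter $\mathtt a$ or $\bar{\mathtt a}$ inside $I_k$ has its match inside $I_k$, and the same holds for $\mathtt b$, $\bar{\mathtt b}$ and $I_k^*$. So on $E(n^2+1,n^3)$, each of these edges has both steps inside $[-n^3,n^3]$. Hence the geodesic lies in $M_N$, and $y=x_j$ for some $j$ with $n<|j|\le n^3$. It follows that
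\[
\dist(v_0,y;M)\ge\dist(v_0,\psi(j);M_N)-1\ge\Lambda^{-1}\dist(0,j;\G)-3\ge\Lambda^{-1}n^{1/d-\delta}-3>n^{1/d-\zeta}.
\]
Thus $B_{n^{1/d-\zeta}}\subset V_n$.
\end{proof}

\section{Open problems}
\label{sec-open}

Theorem~\ref{thm-rad} shows that the variables $m^{-2}\rad(X_m)$ are tight in $(0,\infty)$.

\begin{prob}[Limit law of the contour radius]
Does $m^{-2}\rad(X_m)$ converge in law? If so, can the limit be described in terms of the quantum Loewner evolution of~\cite{QLE}?
\end{prob}

Continuum objects enter our argument only through Proposition~\ref{prop-balls}.

\begin{prob}[A discrete proof of the ball estimate]
Can Proposition~\ref{prop-balls} be deduced from~\eqref{eqn-d} and the Mullin encoding alone?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BH} J.~B\"aumler and T.~Hutchcroft. On self-similar random quotients of the line. arXiv:2610.39953, 2026.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29:1--65, 2001.

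\bibitem{Bernardi} O.~Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. \emph{Electron. J. Combin.} 14:R9, 2007.

\bibitem{Chen} L.~Chen. Basic properties of the infinite critical-FK random map. \emph{Ann. Inst. Henri Poincar\'e D} 4:245--271, 2017.

\bibitem{DG} J.~Ding and E.~Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374:1877--1934, 2020. arXiv:1807.01072.

\bibitem{DZZ} J.~Ding, O.~Zeitouni, and F.~Zhang. Heat kernel for Liouville Brownian motion and Liouville graph distance. \emph{Comm. Math. Phys.} 371:561--618, 2019.

\bibitem{DMS} B.~Duplantier, J.~Miller, and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem{FM} T.~Feder and M.~Mihail. Balanced matroids. In \emph{Proc. 24th ACM Symposium on Theory of Computing}, 26--38, 1992.

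\bibitem{GN} O.~Gurel-Gurevich and A.~Nachmias. Recurrence of planar graph limits. \emph{Ann. of Math.} 177:761--781, 2013.

\bibitem{GHS19} E.~Gwynne, N.~Holden, and X.~Sun. A distance exponent for Liouville quantum gravity. \emph{Probab. Theory Related Fields} 173:931--997, 2019. arXiv:1606.01214.

\bibitem{GHS20} E.~Gwynne, N.~Holden, and X.~Sun. A mating-of-trees approach for graph distances in random planar maps. \emph{Probab. Theory Related Fields} 177:1043--1102, 2020. arXiv:1711.00723.

\bibitem{GH} E.~Gwynne and T.~Hutchcroft. Anomalous diffusion of random walk on random planar maps. \emph{Probab. Theory Related Fields} 178:567--611, 2020.

\bibitem{GP} E.~Gwynne and J.~Pfeffer. External diffusion-limited aggregation on a spanning-tree-weighted random planar map. \emph{Ann. Probab.} 49:1633--1676, 2021. arXiv:1901.06860.

\bibitem{Kesten} H.~Kesten. How long are the arms in DLA? \emph{J. Phys. A} 20:L29--L33, 1987.

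\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{QLE} J.~Miller and S.~Sheffield. Quantum Loewner evolution. \emph{Duke Math. J.} 165:3241--3378, 2016.

\bibitem{Mithal} D.~Mithal. Internal diameter bounds for DLA on random planar maps under invariance principles. arXiv:2611.18540, 2026.

\bibitem{Mullin} R.~C.~Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.} 19:174--183, 1967.

\bibitem{OAI} OpenAI. Metric-measure limits of subcritical FK and spanning-tree planar maps. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Schramm} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118:221--288, 2000.

\bibitem{Sheffield} S.~Sheffield. Quantum gravity and inventory accumulation. \emph{Ann. Probab.} 44:3804--3848, 2016.

\bibitem{Wilson} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, 296--303, 1996.

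\bibitem{WS} T.~A.~Witten and L.~M.~Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Phys. Rev. Lett.} 47:1400--1403, 1981.

\end{thebibliography}

\end{document}
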